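# Sharp Cramér–Wold theorems for distribution functions and for second-order regular variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose two laws on $\mathbb R^d$ differ by at most $\delta$ on every half-space, and one of them is mildly regular. We prove that they differ by $O(\delta\log^{2\lfloor d/2\rfloor}(1/\delta))$ on every polyhedron with a bounded number of facets. This order is attained already for orthants. We then settle, for second-order index $\rho<0$, the problem of Das and Kratz of finding a Cramér–Wold theorem for multivariate second-order regular variation. An exact characterization holds with smooth test functions. The literal statement fails in both directions, and we find the sharp loss of rate in each. This gives the optimal convergence exponent of the Value-at-Risk diversification index under second-order regular variation alone.

## 1. Introduction

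### 1.1 What was known

For random vectors $X,Y$ in $\mathbb R^d$, $d\ge2$, put
$$\Delta(X,Y)=\sup_{\Pi\text{ half-space}}|P(X\in\Pi)-P(Y\in\Pi)|.$$
The Cramér–Wold theorem says that $\Delta=0$ forces equality in law. How well does $\Delta$ control the joint distribution function?

This question was discussed by Zinger, Klebanov and Khalfin; see [3, Remark 1.2]. Zaitsev [12] showed that, without further assumptions, $\Delta$ can be arbitrarily small while the Kolmogorov distance equals $1/2$.

For laws on the unit ball, Bobkov and Götze [3] bounded the Kantorovich distance by a constant times the power $2/(d+2)$ of its max-sliced version. They also showed that a dimension-dependent power is unavoidable for that distance. If $Y$ has bounded marginal densities, their bound gives Kolmogorov distance $O(\Delta^{1/(d+2)})$. Direct Fourier smoothing improves this power, but I know of no earlier bound with exponent $1$.

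For heavy tails, the first-order Cramér–Wold problem is understood. Regular variation of all linear combinations implies multivariate regular variation when the index is not an integer [1], or when the vector is nonnegative [4]. It does not do so in general [8].

Second-order multivariate regular variation was studied by Resnick [10]. Convergence rates for the diversification index are known for independent risks [6] and for various dependence models. Das and Kratz [5] derive rates from Resnick's condition together with extra hypotheses on densities or signed measures. They leave open a characterization of that condition "in terms of linear combination of its marginals akin to a Cramér–Wold Theorem".

### 1.2 The sharp Cramér–Wold inequality

Assume that, for some $B,\gamma>0$,
$$P(|Y|>N)\le BN^{-\gamma},\qquad P(|w\cdot Y-s|\le 1/N)\le BN^{-\gamma}\tag{H}$$
for all $N\ge1$, $|w|=1$ and $s\in\mathbb R$. A bounded density and a finite moment of some positive order suffice.

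**Theorem 1.** Let $k=2\lfloor d/2\rfloor$.

(a) Let $Y$ satisfy (H), and let $X$ be any random vector with $\Delta(X,Y)\le\delta\le\frac12$. For every intersection $Q$ of at most $n$ half-spaces,
$$|P(X\in Q)-P(Y\in Q)|\le C(d,n,B,\gamma)\,\delta\log^k(1/\delta).$$

(b) Let $Y$ have a density bounded away from zero on some cube. There is $c>0$ such that for every small $\delta$ some $X$ satisfies $\Delta(X,Y)\le\delta$ and
$$\sup_x|P(X\le x)-P(Y\le x)|\ge c\,\delta\log^k(1/\delta).$$

For example, let $Y$ be a nondegenerate Gaussian vector. A univariate Berry–Esseen bound $O(N^{-1/2})$ that is uniform over directions gives the multivariate bound $O(N^{-1/2}\log^kN)$, whatever the dependence structure of the statistic.

### 1.3 Second-order regular variation

Now let $X\ge0$. Write $E=[0,\infty)^d\setminus\{0\}$, $\mathbf 1=(1,\dots,1)$ and $S(y)=\mathbf 1\cdot y$. Fix $\alpha>0$ and $\rho<0$, and put $\beta=\alpha-\rho$.

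Let $\nu$ be a measure on $E$ with $\nu(u\,\cdot)=u^{-\alpha}\nu$ and $0<\nu(S>1)<\infty$. Let $a>0$ be regularly varying with index $-\beta$, and set $\sigma=P_X-\nu$ on $E$. All limits below are finite and are taken as $u\to\infty$. The joint and linear second-order conditions are:

- **(J)** $\sigma(u[0,x]^c)/a(u)$ converges locally uniformly in $x\in(0,\infty]^d\setminus\{\boldsymbol\infty\}$.
- **(L)** $\sigma\{y:w\cdot y>u\}/a(u)$ converges uniformly in $|w|=1$.

Condition (J) is the definition in [5, 10], with scaling function $t^{1/\alpha}$ and $a(u)=u^{-\alpha}|A(u)|$, except that we allow a zero limit. For $\rho<0$, passing to this standard normalization changes the limit only by a multiple of $\nu$; see [7, Appendix B]. The case $\rho=0$ is not treated here.

Let $\mathcal D=C_c^\infty(\mathbb R^d\setminus\{0\})$ and $\sigma_u=\sigma(u\,\cdot)/a(u)$.

**Theorem 2 (second-order Cramér–Wold theorem).** The following are equivalent.

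- **(W)** $\int\varphi\,d\sigma_u$ converges for every $\varphi\in\mathcal D$.
- **(R)** For every random weight vector $W$ that is independent of $X$ and has a density in $\mathcal D$, the quantity
$$\frac{P(W\cdot X>u)-c_Wu^{-\alpha}}{a(u)},\qquad c_W=\mathbb E\,\nu\{y:W\cdot y>1\},$$
converges.

The two families of limits determine each other linearly, and (L) implies (R). Moreover, $\int\varphi\,d\sigma_u$ converges for all $\varphi\in C_c(\mathbb R^d\setminus\{0\})$ if and only if (R) holds and $|\sigma|\{u\le|y|\le2u\}=O(a(u))$.

No integer values of $\alpha$ or $\beta$ are excluded. The next two theorems show what happens without smoothing. Put
$$m=\max(1,\alpha-\rho),\qquad r_1=\frac{|\rho|}{m},\qquad r_2=\frac{|\rho|}{d-1+m}.$$

**Theorem 3 (from portfolios to the joint tail).**

(a) If (L) holds, then for every $\varepsilon>0$,
$$\sup_{x\in[1,\infty]^d}\big|u^\alpha P(X\not\le ux)-\nu([0,x]^c)\big|=O(u^{-r_1+\varepsilon}).$$

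(b) For all $d\ge2$, $\alpha>0$ and $\rho<0$, some $X$ satisfies (L) with a nonzero limit, violates (J), and violates the bound in (a) for every $\varepsilon<0$.

For identically distributed components, the diversification index and its limit are
$$D_{1-p}=\frac{\mathrm{VaR}_{1-p}(S(X))}{d\,\mathrm{VaR}_{1-p}(X_1)},\qquad K_d=\frac1d\Big(\frac{\nu(S>1)}{\nu(y_1>1)}\Big)^{1/\alpha}.$$

**Theorem 4 (from the joint tail to diversification).**

(a) If (J) holds, then for every $\varepsilon>0$,
$$u^\alpha P(S(X)>u)=\nu(S>1)+O(u^{-r_2+\varepsilon}).$$
If the marginals are identical, then also $D_{1-p}=K_d+O(p^{r_2/\alpha-\varepsilon})$ as $p\downarrow0$.

(b) For all $d\ge2$, $\alpha>0$ and $\rho<0$, some $X$ with identical marginals satisfies (J) with a nonzero limit and violates both bounds for every $\varepsilon<0$. In particular, it violates (L).

Throughout, $C$ denotes a constant that may change from line to line, and $\operatorname{sgn}0=0$.

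## 2. A self-dual kernel

Let $\Lambda(t)=(1-|t|)_+$. For $R\ge2$ put
$$g_R(t)=\frac{\Lambda(t/R)-\Lambda(Rt)}{t}.$$
This function is odd and supported in $[-R,R]$. Also
$$0\le g_R(t)\le\min(R,1/t)\quad(t>0),\qquad\int_0^\infty g_R=2\log R,\tag{1}$$
where the last identity is Frullani's integral. For even $k$, $x\in\mathbb R^k$ and $s\in\mathbb R$, define
$$\mathcal K_R(x,s)=\frac{(-1)^{k/2}}{\pi^k}\int_{\mathbb R^k}\operatorname{sgn}(s+\theta\cdot x)\prod_{i=1}^kg_R(\theta_i)\,d\theta.$$
For $k=0$ this means $\operatorname{sgn}s$.

**Lemma 5.**

(a) $|\mathcal K_R(x,s)|\le C_k$ for all $R,x,s$.

(b) If $M\ge2$, $R=M^3$, $s\ne0$ and $1/M\le|x_i/s|\le M$ for all $i$, then
$$\Big|\mathcal K_R(x,s)-\operatorname{sgn}s\prod_i\operatorname{sgn}x_i\Big|\le C_k/M.$$

As a statement about $x$, the lemma approximates a product of signs by half-spaces of total weight $O(\log^kR)$. As a statement about $\theta$, it gives a signed measure that is bounded on half-spaces but has mass $(2\log R)^k$ on an orthant. These two readings give the two parts of Theorem 1.

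*Proof.* The function $\hat\Lambda(v)=2(1-\cos v)/v^2$ satisfies $0\le\hat\Lambda(v)\le\min(1,4/v^2)$ and $\int_0^\infty\hat\Lambda=\pi$. Differentiating in $\xi$ shows that
$$\int e^{it\xi}g_R(t)\,dt=i\pi G(\xi),\qquad G(\xi)=\frac1\pi\int_{\xi/R}^{R\xi}\hat\Lambda(v)\,dv.$$
The function $G$ is odd. On $(0,\infty)$ it takes values in $[0,1]$, has total variation at most $2$, and satisfies
$$1-G(\xi)\le2(\xi+1/\xi)/R.\tag{2}$$

Insert the boundedly convergent integral $\operatorname{sgn}v=\frac2\pi\int_0^\infty\frac{\sin tv}t\,dt$ into the definition of $\mathcal K_R$. Since $k$ is even, we get
$$\mathcal K_R(x,s)=\frac2\pi\int_0^\infty\frac{\sin ts}{t}\,\Phi(t)\,dt,\qquad\Phi(t)=\prod_iG(tx_i).$$
This is odd in each variable and invariant under positive scaling of $(x,s)$. We may therefore assume $s=1$ and all $x_i>0$.

Then $0\le\Phi\le1$, and $\Phi$ has variation at most $2k$. Since $|\int_T^\infty t^{-1}\sin t\,dt|\le C/(1+T)$, integration by parts gives
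$$\Big|\int_T^\infty\frac{\sin t}t\,\Phi(t)\,dt\Big|\le\frac{C_k}{1+T}.$$
The same holds with $1-\Phi$ in place of $\Phi$. Taking $T=0$ proves (a).

For (b), consider $\int_0^\infty t^{-1}\sin t\,(1-\Phi(t))\,dt$. The ranges $t<1/M$ and $t>M$ contribute $O(1/M)$. By (2), the remaining range contributes at most
$$2kM^{-2}\int_{1/M}^M\min(1,1/t)(t+1/t)\,dt\le8k/M.\qquad\square$$

## 3. Proof of Theorem 1

**(a)** Let $Q$ be defined by the affine functions $\ell_i(y)=w_i\cdot y-s_i$, with $|w_i|=1$. Off the hyperplanes $\{\ell_i=0\}$, the indicator $1_Q$ is a linear combination of monomials $\prod_{i\in I}\operatorname{sgn}\ell_i$.

We first reduce to $|I|\le d$, by an argument going back to Varchenko and Gelfand [11]. If $|J|=d+1$, there is a nontrivial relation $\sum_{i\in J}c_i\ell_i=c_0$ with a constant $c_0\le0$. Choose signs $\epsilon_i$ with $\epsilon_ic_i\ge0$. The inequalities $\epsilon_i\ell_i>0$, $i\in J$, cannot all hold. Hence, off the hyperplanes,
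$$\prod_{i\in J}(1+\epsilon_i\operatorname{sgn}\ell_i)=0.$$
This expresses the monomial indexed by $J$ through monomials of lower degree. Iterating leaves only degrees at most $d$, with coefficients bounded in terms of $n$ and $d$.

Put $N=\delta^{-1/\min(\gamma,1)}$ and
$$\Omega=\{y:\ |w_i\cdot y|\le N\text{ and }|\ell_i(y)|>1/N\text{ for all }i\}.$$
By (H), $P(Y\notin\Omega)\le C\delta$. The probabilities that $X$ and $Y$ violate any one of the defining conditions differ by at most $2\delta$. So also $P(X\notin\Omega)\le C\delta$.

Consider one monomial on $\Omega$. Factors with $|s_i|>N$ are constant there and can be removed. The remaining $j\le d$ factors satisfy $1/N\le|\ell_i|\le2N$. Apply Lemma 5 with $M=2N^2$ as follows.

- If $j$ is even, let $x$ be the vector of these $\ell_i(y)$, and let $s=1$.
- If $j$ is odd, let $s$ be one of them, and let $x$ be the vector of the others.

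In both cases $x$ has even dimension at most $k$. The function $F(y)=\mathcal K_R(x(y),s(y))$ is bounded by $C$ everywhere, and on $\Omega$ it is within $C/M\le C\delta$ of the monomial.

For every $\theta$, the function $s(y)+\theta\cdot x(y)$ is affine in $y$. The expectations of its sign under $X$ and $Y$ therefore differ by at most $2\delta$. By (1),
$$|\mathbb EF(X)-\mathbb EF(Y)|\le C\delta\log^kR\le C\delta\log^k(1/\delta).$$
Summing over the monomials proves (a).

**(b)** After a translation and a dilation, the density of $Y$ is at least $c_0>0$ on $[-1,1]^d$. Put
$$f_R(y)=1_{[-1,1]^d}(y)\prod_{i=1}^kR^{-1}g_R(Ry_i).\tag{3}$$
Then $|f_R|\le1$ and $\int f_R=0$. Substitute $\theta_i=Ry_i$, first fixing $y_d$ if $d$ is odd. Lemma 5(a) and (1) give
$$\sup_\Pi\Big|\int_\Pi f_R\Big|\le CR^{-2k},\qquad\int_{\{y_1,\dots,y_k\le0\}}f_R=2^{d-k}R^{-2k}(2\log R)^k.\tag{4}$$
Let $X$ have law $P_Y+c_0f_R\,dy$, and choose $R$ so that $c_0CR^{-2k}=\delta$. Evaluate the two distribution functions at $x_1=\dots=x_k=0$, with $x_d=1$ if $d$ is odd. $\square$

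## 4. Proof of Theorem 2

The next lemma uses a projective change of variables, which Boman and Lindskog [4] used to prove uniqueness on cones.

**Lemma 6.** Let $\varphi\in\mathcal D$ be real and let $n\ge1$. There is a real $\psi\in C^\infty(\mathbb R^d)$ such that
$$|\partial^\iota\psi(w)|\le C_\iota(1+|w|)^{-d-n-1-|\iota|}$$
for every multi-index $\iota$, and
$$\varphi(y)=\int1\{w\cdot y>1\}\,\psi(w)\,dw\qquad(y\in E).$$

*Proof.* Multiplying by a cutoff, we may assume that $\varphi$ is supported in $\{S>-1/2\}$. The map $z=y/(1+S(y))$ is a diffeomorphism from $\{S>-1\}$ onto $\{S<1\}$. Thus $\varphi(y)=F(z)$ for some $F\in\mathcal D$.

Write $F(z)=\int e^{i\xi\cdot z}p(\xi)\,d\xi$. The function $p$ is Schwartz. All its moments vanish, because $F=0$ near the origin.

Let $e_n(t)=e^{it}-\sum_{j\le n}(it)^j/j!$. Then $|e_n'(v)|\le|v|^n$, and
$$F(z)=\int e_n(\xi\cdot z)p(\xi)\,d\xi,\qquad e_n(t)=\int_{\mathbb R}\operatorname{sgn}(v)\,e_n'(v)\,1\{t/v>1\}\,dv.$$
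Fubini's theorem and the substitution $\xi=v\omega$ give
$$F(z)=\int1\{\omega\cdot z>1\}\psi_0(\omega)\,d\omega,\qquad\psi_0(\omega)=\int_{\mathbb R}\operatorname{sgn}(v)|v|^de_n'(v)\,p(v\omega)\,dv.$$
Differentiating under the integral yields $|\partial^\iota\psi_0(\omega)|\le C_\iota|\omega|^{-d-n-1-|\iota|}$ for $\omega\ne0$.

For $y\in E$ we have $|z|<1$, so only $|\omega|>1$ contributes. Replace $\psi_0$ by its real part times a smooth cutoff that vanishes near $0$ and equals $1$ for $|\omega|\ge1$. Finally, $\omega\cdot z>1$ is equivalent to $(\omega-\mathbf 1)\cdot y>1$. Take $\psi(w)=\psi_0(w+\mathbf 1)$. $\square$

*Proof of Theorem 2.* We may assume that $a$ is continuous and that $a(u)=u^{-\beta}$ for $u\le1$. Potter's bounds [2, Theorem 1.5.6] then give, for every $\varepsilon>0$,
$$a(\lambda u)/a(u)\le C_\varepsilon\lambda^{-\beta}\max(\lambda,1/\lambda)^\varepsilon\qquad(\lambda,u>0).\tag{5}$$
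Define
$$U_u(\varphi)=\int\varphi(y/u)\,\sigma(dy),\qquad V_u(\psi)=\int\psi(w)\,\sigma\{w\cdot y>u\}\,dw.$$
Every real element of $\mathcal D$ is a linear combination of two probability densities in $\mathcal D$. So (R) says that $V_u/a(u)$ converges on $\mathcal D$, and (W) says the same of $U_u/a(u)$.

Let $\mathcal D_0$ be the Fréchet space of smooth functions supported in $\{1/2\le|x|\le2\}$. On $\mathcal D_0$, both functionals are bounded by $C(1+u^{-\alpha})\|\cdot\|_\infty$. By the Banach–Steinhaus theorem, (W) and (R) respectively imply that, for some $N$,
$$|U_u(\varphi)|\le C\|\varphi\|_{C^N}a(u),\qquad|V_u(\psi)|\le C\|\psi\|_{C^N}a(u)\tag{6}$$
on $\mathcal D_0$, for all $u>0$. Fix $\eta\in\mathcal D_0$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}x)=1$ for $x\ne0$.

*(W) implies (R).* Let $W$ have density $\psi\in\mathcal D$, and put $\varphi_j(y)=\eta(y)P(W\cdot y>2^{-j})$. These functions vanish for all $j$ below some $j_0$. They are bounded in $C^N$, because $(y,s)\mapsto P(W\cdot y>s)$ is smooth on $\{y\ne0\}$. We have
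$$V_u(\psi)=\sum_{j\ge j_0}U_{2^ju}(\varphi_j).$$
After division by $a(u)$ each term converges. By (5) and (6), the series is dominated by a convergent geometric series.

*(R) implies (W).* Given $\varphi$, take $\psi$ from Lemma 6 with $n>\beta$. Put $\psi_j(w)=2^{jd}\eta(w)\psi(2^jw)$, so that
$$\|\psi_j\|_{C^N}\le C\min(2^{jd},2^{-j(n+1)}).$$
Since $|\sigma|\{w\cdot y>u\}\le1+C(|w|/u)^\alpha$, Fubini's theorem gives
$$U_u(\varphi)=V_u(\psi)=\sum_{j\in\mathbb Z}V_{2^{-j}u}(\psi_j).$$
Again (5) and (6) allow us to divide by $a(u)$ and pass to the limit termwise.

The two series express each family of limits linearly through the other. Under (L), $\sigma\{w\cdot y>u\}/a(u)$ converges uniformly on compact subsets of $\{w\ne0\}$, which gives (R).

In the last assertion of the theorem, the variation bound is necessary by the Banach–Steinhaus theorem. It is sufficient by (W) and uniform approximation by functions in $\mathcal D$. $\square$

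## 5. Proof of Theorem 3(a)

Fix a non-integer $b\in(\alpha,\beta)$, and let $n=\lfloor b\rfloor$. Consider the finite signed measure $\sigma_0=P_X-\nu|_{\{S>1\}}$ on $[0,\infty)^d$. By (L),
$$|\sigma_0\{w\cdot y>v\}|\le C(1+v)^{-b}\qquad(|w|=1,\ v\ge0).\tag{7}$$

**Step 1: removing moments.** For $1\le j\le n$ put
$$M_j(w)=\int_0^\infty jv^{j-1}\big[\sigma_0\{w\cdot y>v\}+(-1)^j\sigma_0\{-w\cdot y>v\}\big]\,dv.$$
We claim that $M_j$ is a homogeneous polynomial of degree $j$, although $|\sigma_0|$ need not have a $j$-th moment.

For $\lambda>0$, the integral $\int\big(w\cdot y/(1+\lambda S(y))\big)^j\,d\sigma_0$ is such a polynomial. It equals the expression defining $M_j(w)$ with the two sets replaced by $\{(\pm w-\lambda v\mathbf 1)\cdot y>v\}$.

These sets miss the orthant when $\lambda v>|w|$. Otherwise (7) bounds their $\sigma_0$-measures in absolute value by $C_w(1+v)^{-b}$. Within the orthant they increase to $\{\pm w\cdot y>v\}$ as $\lambda\downarrow0$. By dominated convergence, $M_j$ is a pointwise limit of homogeneous polynomials of degree $j$. This proves the claim.

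Monomials are linearly independent on the unit ball. So there is a smooth function $p$ supported in that ball with
$$\int p=\sigma_0(\mathbb R^d),\qquad\int(w\cdot y)^jp(y)\,dy=M_j(w)\quad(1\le j\le n).$$
Put $\mu=\sigma_0-p\,dy$, and let $T_w(v)=\mu\{w\cdot y>v\}$ for $|w|=1$. Since $\mu$ has total mass zero,
$$|T_w(v)|\le C(1+|v|)^{-b}\quad(v\in\mathbb R),\qquad\int_{\mathbb R}v^jT_w(v)\,dv=0\quad(0\le j<n).\tag{8}$$

**Step 2: smoothing.** Let $u$ be large and put $H=u^{\alpha/b}$, so that $1\le H=o(u)$. Let $\phi_H$ be the dilation by $H$ of a fixed smooth radial probability density supported in the unit ball. Let $\chi_H$ be its one-dimensional marginal, and set $f=\mu*\phi_H$. We claim that every half-space $\Pi$ satisfies
$$\Big|\int_\Pi f\Big|\le C\big(H+\operatorname{dist}(0,\partial\Pi)\big)^{-b}.\tag{9}$$

For $\Pi=\{w\cdot y>s\}$ the integral equals $\int T_w(v)\chi_H(s-v)\,dv$. If $|s|\ge2H$, the claim follows at once from (8).

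If $|s|<2H$, subtract from $v\mapsto\chi_H(s-v)$ its Taylor polynomial of degree $n-1$ at $0$; subtract nothing if $n=0$. By (8) this does not change the integral. The remainder is at most
$$CH^{-1}\min\{(|v|/H)^n,(|v|/H)^{n-1}\}.$$
Its integral against $|v|^{-b}$ is at most $CH^{-b}$, because $n<b<n+1$. This proves (9).

**Step 3: orthants.** Write $O_z=\{y:y\not\le z\}$. We show that, for $z\in[u/2,\infty]^d$,
$$\Big|\int_{O_z}f\Big|\le C(\log u)^{d+1}u^{-b}(u/H)^{(b-1)_+}.\tag{10}$$

The function $|f|$ has bounded integral and bounded one-dimensional marginal densities, uniformly in $u$. Also $\int_{|y|>v}|f|\le Cv^{-\alpha}$ for $v\ge u$. Hence coordinates $z_i>u^{b/\alpha}$ may be replaced by $\infty$ at a cost $O(u^{-b})$. Since $\int f=0$, it suffices to bound
$$\int f(y)\prod_{i\in I}\operatorname{sgn}(y_i-z_i)\,dy$$
for nonempty $I$ with $u/2\le z_i\le u^{b/\alpha}$ for all $i\in I$.

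Apply Lemma 5 with $M=2u^{b+b/\alpha}$, $s=1$ and $x=(y_i-z_i)_{i\in I}$. If $|I|$ is odd, append a coordinate $x_0=1$. The set of $y$ where the hypothesis of Lemma 5(b) fails has $|f|$-mass $O(u^{-b})$. By (9), our integral is therefore at most
$$Cu^{-b}+C\int(H+r(\theta))^{-b}\,\omega(d\theta)$$
in absolute value. Here $\omega(d\theta)=\prod_i|g_R(\theta_i)|\,d\theta$ and
$$r(\theta)=\frac{|c-\sum_{i\in I}\theta_iz_i|}{(\sum_{i\in I}\theta_i^2)^{1/2}},$$
with $c=1$ if $|I|$ is even and $c=1+\theta_0$ if $|I|$ is odd.

We claim that
$$\omega\{r\le t\}\le C(\log u)^{d+1}\min(1,t/u).$$
By (1), only $t\le u/(4\sqrt d)$ needs proof. Split according to which $i\in I$ maximizes $|\theta_i|$, and fix the other coordinates. Then $r\le t$ implies $|c'/\theta_i-z_i|\le t\sqrt d$, where $c'$ does not depend on $\theta_i$. This set of $\theta_i$ has $d\theta_i/|\theta_i|$-measure at most
$$\log\frac{z_i+t\sqrt d}{z_i-t\sqrt d}\le Ct/u.$$
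Integrating over the other coordinates and using (1) proves the claim.

Now (10) follows from
$$\int_0^\infty(H+t)^{-b-1}\min(1,t/u)\,dt\le Cu^{-b}(u/H)^{(b-1)_+}.$$

**Step 4: removing the smoothing.** Let $z\in[u,\infty]^d$. We have
$$1_{O_{z+2H\mathbf 1}}\le1_{O_{z+H\mathbf 1}}*\phi_H\le1_{O_z}\le1_{O_{z-H\mathbf 1}}*\phi_H\le1_{O_{z-2H\mathbf 1}}.$$
On the largest of these sets, $\mu=P_X-\nu$. Since $P_X$ and $\nu$ are positive,
$$|\sigma(O_z)|\le\max_\pm\Big|\int_{O_{z\pm H\mathbf 1}}f\Big|+\nu\big(O_{z-2H\mathbf 1}\setminus O_{z+2H\mathbf 1}\big).$$
The last term is $O(Hu^{-\alpha-1})$, because $\nu(y_i>v)$ is a constant times $v^{-\alpha}$. With $H=u^{\alpha/b}$, (10) gives
$$u^\alpha|\sigma(O_z)|\le C(\log u)^{d+1}u^{-(b-\alpha)/\max(1,b)}.$$
Taking $b$ close to $\beta$ completes the proof. $\square$

## 6. Proof of Theorem 4(a)

We approximate the simplex by a staircase, as in the theory of isotropic discrepancy [9]. Fix $b\in(\alpha,\beta)$ with $b\ne1$. The set $\{\min_ix_i=1\}$ is compact in $(0,\infty]^d\setminus\{\boldsymbol\infty\}$, so (J) gives
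$$|\sigma([0,x]^c)|\le C(\min_ix_i)^{-b}\qquad(\min_ix_i\ge1).$$

Let $N$ be an integer with $2d\le N\le u$, and put $\ell=u/N$. For $M\in\{N,N+d\}$ let
$$A_M=\Big\{y\ge0:\ \sum_i\max(1,\lceil y_i/\ell\rceil)\le M\Big\}.$$
Within the orthant, $\{S\le(M-d)\ell\}\subset A_M\subset\{S\le M\ell\}$. Hence $A_N\subset\{S\le u\}\subset A_{N+d}$, and $\nu(A_{N+d}\setminus A_N)\le Cu^{-\alpha}/N$.

Telescoping in each coordinate gives
$$1_{A_M}=\sum_{j\in\{1,2,\dots\}^d}c_j1_{[0,\ell j]},\qquad c_j=\sum_{e\in\{0,1\}^d}(-1)^{S(e)}1\{S(j+e)\le M\}.$$
Here $|c_j|\le2^d$, and $c_j=0$ unless $M-d<S(j)\le M$. Evaluating at the origin shows that $\sum_jc_j=1$, so the same identity holds for the complements.

At most $CN^{d-2}$ indices with $c_j\ne0$ have a given smallest coordinate. Therefore
$$|\sigma(A_M^c)|\le C\ell^{-b}N^{d-2}\sum_{i=1}^{N+d}i^{-b}\le Cu^{-b}N^{d-2+\max(1,b)}.$$
By positivity of $P_X$ and $\nu$,
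$$u^\alpha|\sigma(S>u)|\le C/N+Cu^{\alpha-b}N^{d-2+\max(1,b)}.$$
Choose $N=\lfloor u^{(b-\alpha)/(d-1+\max(1,b))}\rfloor$ and take $b$ close to $\beta$. This proves the tail bound.

If $P(Z>u)=cu^{-\alpha}(1+O(u^{-r}))$ with $c,r>0$, then monotonicity gives
$$\mathrm{VaR}_{1-p}(Z)=(c/p)^{1/\alpha}\big(1+O(p^{r/\alpha})\big).\tag{11}$$
Apply this to $S(X)$ and to $X_1$. $\square$

## 7. The extremal examples

### 7.1 A common construction

Put $u_n=2^{n^2}$ and $c_n=n^{-2}$ for $n\ge n_0$, with $n_0$ large. Note that $c_n=u_n^{-o(1)}$. In each example we will choose:

- signed measures $\tau_n$ of total mass zero, supported in $E\cap\{1\le S\le L\}$ for a fixed $L$;
- measures $\nu_n\ge|\tau_n|$ on $E$ with $\nu_n(u\,\cdot)=u^{-\alpha}\nu_n$ and $\sup_n\nu_n(S>1)<\infty$.

Let $\nu_*$ and $\kappa$ have densities $S^{-\alpha-d}$ and $S^{-\beta-d}$ on $E$. Put
$$\nu=\nu_*+\sum_nc_n\nu_n,\qquad\zeta_n=c_nu_n^{-\alpha}\,\tau_n(\cdot/u_n).$$
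By homogeneity $|\zeta_n|\le c_n\nu_n$, so $\nu+\kappa+\sum_n\zeta_n$ is a positive measure. Let $P_X$ equal this measure on $\{S>v_0\}$, with $v_0$ large, and put the remaining probability at the origin. Then
$$\sigma=\kappa+\sum_n\zeta_n\quad\text{on }\{S>v_0\}.$$

Take $a(u)=u^{-\beta}$. Suppose that
$$|\tau_n\{w\cdot y>s\}|\le Cu_n^\rho s^{-\beta}\qquad(|w|=1,\ s>0).\tag{12}$$
Then $|\zeta_n\{w\cdot y>u\}|\le Cc_nu^{-\beta}$, and this term vanishes when $u>Lu_n$. Since $\sum c_n<\infty$, the sum over $n$ is $o(u^{-\beta})$, uniformly in $w$. So (L) holds with the nonzero limit $\kappa\{w\cdot y>1\}$.

In the same way,
$$|\tau_n([0,x]^c)|\le Cu_n^\rho(\min_ix_i)^{-\beta}\tag{13}$$
implies (J) with the nonzero limit $\kappa([0,x]^c)$.

Below, $\phi\in C_c^\infty(1,2)$ is a probability density with $\phi(3/2)>0$.

### 7.2 Proof of Theorem 3(b)

It suffices to treat $d=2$. For larger $d$, use $(X_1,X_2,\dots,X_2)$.

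**Case $\beta\le1$.** Let $\tau_n$ have density $f_R(y-2\cdot\mathbf 1)$, with $f_R$ from (3) and $R^{-4}=u_n^\rho$. This density is bounded by $1$ and supported in $[1,3]^2$, so we may take $\nu_n=C\nu_*$. By (4) and the bounded support, (12) holds.

Also by (4), $|\tau_n([0,2\cdot\mathbf 1]^c)|=u_n^\rho(2\log R)^2\asymp n^4u_n^\rho$. For $j\ne n$, the support of $\zeta_j$ lies entirely inside or entirely outside $[0,2u_n\mathbf 1]$, so $\zeta_j$ contributes nothing. Thus
$$|\sigma([0,2u_n\mathbf 1]^c)|\asymp n^2u_n^{-\beta}.$$
So (J) fails, and the exponent $r_1=|\rho|$ cannot be increased.

**Case $\beta>1$.** Use the coordinates $p=y_1+y_2$ and $q=y_1-y_2$, and put $h=u_n^{\rho/\beta}$. Choose $\psi\in C_c^\infty(-1,1)$ with vanishing moments of orders $0,\dots,\lfloor\beta\rfloor$ and with $\int|t|\psi(t)\,dt=1$. This is possible because $|t|$ is not a polynomial on $(-1,1)$. Set
$$\tau_n=h^{-1}\phi(p)\psi(q/h)\,dp\,dq,\qquad\nu_n=Ch^{-1}p^{-\alpha-2}\,1\{|q|\le hp\}\,dp\,dq.$$
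These satisfy the requirements of Section 7.1.

To check (12), write $w\cdot y=Ap+Bq$ with $|A|,|B|\le1$. For $s\le2h$, (12) is trivial, since $u_n^\rho=h^\beta$. If $s>2h$ and the half-plane meets the support of $\tau_n$, then $A>s/4$. Put $\bar\Phi(t)=\int_t^\infty\phi$. Taylor's formula and the vanishing moments give
$$|\tau_n\{w\cdot y>s\}|=\Big|\int\psi(t)\,\bar\Phi\Big(\frac{s-Bht}A\Big)dt\Big|\le C(h/s)^{\lfloor\beta\rfloor+1}\le C(h/s)^\beta.$$
So (L) holds.

On the other hand, $\max(y_1,y_2)=(p+|q|)/2$. Hence
$$\tau_n([0,\tfrac34\mathbf 1]^c)=\int\psi(t)\,\bar\Phi(\tfrac32-h|t|)\,dt=h\phi(\tfrac32)+O(h^2).$$
The other $\zeta_j$ again contribute nothing, and the contribution of $\kappa$ is of smaller order. Thus
$$u_n^\alpha\,|\sigma([0,\tfrac34u_n\mathbf 1]^c)|\asymp c_nh=u_n^{-r_1-o(1)}.$$
So $r_1$ cannot be increased. Since $r_1<|\rho|$, (J) fails. $\square$

### 7.3 Proof of Theorem 4(b)

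Put $h=u_n^{-r_2}$. Let $\lambda=1$ if $\beta\le1$, and $\lambda=h$ if $\beta>1$. In both cases
$$h^d\lambda^{\beta-1}=h^{d-1+m}=u_n^\rho.$$
Consider the probability density
$$p_\lambda(y)=\lambda^{-1}\phi(y_1)\cdots\phi(y_{d-1})\,\phi(y_d/\lambda).$$
Under it, $S$ has a smooth density $q_\lambda$ supported in $(1,2d)$. Choose $s_n$ with $q_\lambda(s_n)\ge1/(2d)$.

Fix $\psi\in C_c^\infty(\mathbb R)$ equal to $t^{d-1}/(d-1)!$ near $0$, and define
$$\Gamma(y)=h^dp_\lambda(y)\,\psi\Big(\frac{S(y)-s_n}h\Big),\qquad\tau_n=\partial_1\cdots\partial_d\Gamma\,dy.$$
The measure $\tau_n$ has mass zero. Each derivative costs at most a factor $C/h$, so its density is bounded by $C/\lambda$. We may therefore take
$$\nu_n=C\lambda^{-1}S^{-\alpha-d}\,1\{y_d\le2\lambda S\}\,dy\quad\text{on }E.$$

We have $\tau_n([0,x]^c)=-\Gamma(x)$, read as $0$ if some $x_i=\infty$. This is $O(h^d/\lambda)$, and it vanishes unless $\min_ix_i\le2\lambda$. Hence (13) holds.

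The image of $\tau_n$ under $S$ has density
$$\frac{d^d}{ds^d}\Big[h^dq_\lambda(s)\,\psi\Big(\frac{s-s_n}h\Big)\Big].$$
By the choice of $\psi$, it follows that $\tau_n(S>s_n)=-h\,q_\lambda(s_n)$.

Now average $\tau_n$ and $\nu_n$ over all permutations of the coordinates. This preserves (13), the inequality $|\tau_n|\le\nu_n$, and the image under $S$. The resulting $X$ is exchangeable and satisfies (J).

Put $v_n=s_nu_n$ and $\pi_n=P(S(X)>v_n)$. Among the perturbations, only $\zeta_n$ contributes to this probability, so
$$v_n^\alpha\pi_n-\nu(S>1)=-c_ns_n^\alpha q_\lambda(s_n)\,h+O(u_n^\rho).$$
Since $r_2<|\rho|$, the right side has absolute value $u_n^{-r_2-o(1)}$. So the tail exponent $r_2$ cannot be increased, and (L) fails.

Finally, $S(X)$ has a positive density on $(v_0,\infty)$, so $\mathrm{VaR}_{1-\pi_n}(S(X))=v_n$. Applying (11) to $X_1$ with $r=|\rho|$ gives
$$\frac{D_{1-\pi_n}}{K_d}=\Big(\frac{v_n^\alpha\pi_n}{\nu(S>1)}\Big)^{1/\alpha}\big(1+O(u_n^\rho)\big).$$
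As $\pi_n\asymp u_n^{-\alpha}$, we conclude that $|D_{1-\pi_n}-K_d|=\pi_n^{\,r_2/\alpha+o(1)}$. $\square$
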